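\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\vec{\bf 1}}

\begin{document}

\title[A short proof of partial uniform ellipticity]{A short proof of the partial uniform ellipticity, with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fully nonlinear equation; symmetric concave function; partial uniform ellipticity; Lin-Trudinger inequality}


\begin{abstract}
We give a short, self-contained proof of Yuan's theorem on the partial uniform ellipticity of symmetric concave functions. The gradient is paired with a single vector, chosen so that the trace of the linearized operator appears at once. The same inequality yields the best possible constant for every cone.
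\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partial uniform ellipticity}

The theory of Caffarelli-Nirenberg-Spruck \cite{CNS3} deals with equations
\begin{equation}\label{equation}
f(\lambda(D^2u))=\psi
\end{equation}
for the eigenvalues $\lambda(D^2u)$ of the Hessian. Throughout, $\Gamma\subsetneq\mathbb{R}^n$ is an open symmetric convex cone with vertex at the origin which contains the positive cone $\Gamma_n$, and $f$ is smooth and symmetric on $\Gamma$. The structural hypotheses are
\begin{equation}\label{concave}
f \mbox{ is concave in } \Gamma,
\end{equation}
\begin{equation}\label{growth}
\lim_{t\to+\infty}f(t\mu)>f(\lambda) \quad\mbox{for all } \lambda,\mu\in\Gamma.
\end{equation}
The derivatives $f_i=\partial f/\partial\lambda_i$ are the eigenvalues of the coefficient matrix of the linearization of \eqref{equation}. One wants to know how many of them are comparable to their sum. The following two notions are due to Yuan \cite{Yuan20,Yuan22}.

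\begin{definition}
The function $f$ is of \emph{$m$-uniform ellipticity} in $\Gamma$, with constant $\vartheta>0$, if
\begin{equation}\label{weak}
f_1,\dots,f_n\geqslant0 \quad\mbox{and}\quad \sum_{j=1}^nf_j>0 \quad\mbox{in }\Gamma,
\end{equation}
and every $\lambda\in\Gamma$ with $\lambda_1\leqslant\cdots\leqslant\lambda_n$ satisfies
\[
f_i(\lambda)\geqslant\vartheta\sum_{j=1}^nf_j(\lambda),\qquad 1\leqslant i\leqslant m.
\]
The case $m=n$ is \emph{fully uniform ellipticity}.
\end{definition}

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb{R}^n$, and write
\[
v_i=e_i+\cdots+e_n=(\overbrace{0,\dots,0}^{i-1},\overbrace{1,\dots,1}^{n-i+1}),\qquad \one=v_1.
\]

\begin{definition}
$\kappa_\Gamma=\max\{k:\ 0\leqslant k\leqslant n-1,\ v_{k+1}\in\Gamma\}$.
\end{definition}

As in \cite{CNS3}, $\Gamma$ is of \emph{type 2} if the positive coordinate axes do not lie on $\partial\Gamma$. Our purpose is to simplify the proof of the main theorem of \cite{Yuan22}.

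\begin{theorem}[{Yuan \cite[Theorem 1.4]{Yuan22}}]\label{main}
There is a constant $\vartheta_\Gamma>0$, depending only on $\Gamma$, such that every $f$ satisfying \eqref{concave} and \eqref{growth} obeys \eqref{weak} and is of $(\kappa_\Gamma+1)$-uniform ellipticity in $\Gamma$ with constant $\vartheta_\Gamma$. If $\Gamma$ is of type 2, this is fully uniform ellipticity.
\end{theorem}

For $f=\sigma_k^{1/k}$ on the G{\aa}rding cone $\Gamma_k$, this is an inequality of Lin-Trudinger \cite{LT}. In \cite{Yuan22} the theorem is applied to fully nonlinear Loewner-Nirenberg and Yamabe problems. We do not reprove those applications.

\subsection{Earlier proofs and the present one}

Yuan's argument starts from two properties of the gradient: $Df(\lambda)$ pairs nonnegatively with $\Gamma$, and its entries are ordered oppositely to those of $\lambda$. It continues as follows \cite[Section 2]{Yuan22}.
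\begin{enumerate}
\item A second invariant, the largest number of negative entries of a vector in $\Gamma$, is shown to equal $\kappa_\Gamma$.
\item The cone $\Gamma_n$, where no entry can be negative, is treated separately.
\item For the other cones, $Df$ is paired with a vector
\[
(-\alpha_1,\dots,-\alpha_{\kappa_\Gamma},\alpha_{\kappa_\Gamma+1},\dots,\alpha_n)\in\Gamma,\qquad \alpha_j>0.
\]
This compares $f_{\kappa_\Gamma+1}$ with $f_1$, and an iteration improves the constant.
\item Finally, $f_1$ is compared with $\sum_jf_j$.
\end{enumerate}
The same kind of test vector, the case distinction and the passage through the largest $f_j$ occur in the level set version \cite{YuanLevel}. They also occur in the account of Duncan-Nguyen \cite[Appendix A]{DN}, which is the shortest we know.

We keep the two properties of the gradient, prove them directly, and replace (1)--(4) by one line. The test vector is $v_i-\varepsilon\one$. Since the same amount is subtracted from all $n$ coordinates, pairing with $Df$ produces the full trace:
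\[
\varepsilon\,(f_1+\cdots+f_n)\leqslant f_i+\cdots+f_n\leqslant(n-i+1)f_i.
\]

The first property of the gradient is Yuan's \cite[Lemma 2.1]{Yuan22}, and the second is classical. Shifting a vector of $\Gamma$ along $\one$ is also a known device. The resulting bound $Df\cdot\mu\geqslant\delta_\mu\sum_jf_j$ is used in \cite[Section 3.1]{YuanDP} to obtain strict positivity of $Df\cdot\mu$, and an inequality of similar form is central to Guan's work \cite{Guan14}. Sums of the smallest $f_j$ have been estimated on level sets in terms of the rank of Guan-Nie \cite{GN}; see \cite[Lemma 2.5]{George}. Our observation is that the shift of $v_i$ gives all of Theorem \ref{main}, and does so without loss in the constant.

\subsection{Optimal constants}

For $1\leqslant i\leqslant n$ put
\begin{equation}\label{def-theta}
\varepsilon_i=\max\{\varepsilon\geqslant0:\ v_i-\varepsilon\one\in\overline{\Gamma}\},\qquad
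\vartheta_i=\frac{\varepsilon_i}{n-i+1}.
\end{equation}
As usual, $\sup_{\partial\Gamma}f=\sup_{\lambda^0\in\partial\Gamma}\limsup_{\lambda\to\lambda^0}f(\lambda)$.

\begin{theorem}\label{sharp}
Let $1\leqslant i\leqslant n$. Then $\vartheta_i>0$ if and only if $i\leqslant\kappa_\Gamma+1$. Every $f$ satisfying \eqref{concave} and \eqref{growth} obeys
\begin{equation}\label{inf}
\inf\left\{\frac{f_i(\lambda)}{\sum_{j}f_j(\lambda)}:\ \lambda\in\Gamma,\ \lambda_1\leqslant\cdots\leqslant\lambda_n\right\}\geqslant\vartheta_i,
\end{equation}
with equality whenever $\sup_{\partial\Gamma}f<\sup_\Gamma f$. Moreover, every cone $\Gamma$ carries an $f$ satisfying \eqref{concave} and \eqref{growth} for which equality holds.
\end{theorem}

Thus $\vartheta_{\kappa_\Gamma+1}$ is the largest possible value of $\vartheta_\Gamma$ in Theorem \ref{main}. That the index $\kappa_\Gamma+1$ cannot be raised is due to Yuan \cite[Proposition 2.8]{Yuan22}; see also his description of maximal test cones in \cite{Yuan25}. As far as we know, the value of the best constant for a general cone is new.

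\medskip
Section \ref{sec-proof} contains the whole proof of Theorem \ref{main}. Section \ref{sec-sharp}, which that proof does not use, establishes Theorem \ref{sharp} and two consequences.

\section{The partial uniform ellipticity}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda\in\Gamma$ and let $p=Df(\lambda)$. By symmetry we may assume $\lambda_1\leqslant\cdots\leqslant\lambda_n$.

For $\mu\in\Gamma$ and all large $t$, \eqref{concave} and \eqref{growth} give
\[
p\cdot(t\mu-\lambda)\geqslant f(t\mu)-f(\lambda)>0.
\]
In particular $p\neq0$. Dividing by $t$ and letting $t\to+\infty$, we get $p\cdot\mu\geqslant0$ for $\mu\in\Gamma$, hence for $\mu\in\overline\Gamma$. The choices $\mu=e_j$, together with $p\neq0$, prove \eqref{weak}.

Let $i<j$, and let $\lambda'$ be $\lambda$ with $\lambda_i$ and $\lambda_j$ interchanged. Then
\[
(p_i-p_j)(\lambda_j-\lambda_i)=p\cdot(\lambda'-\lambda)\geqslant f(\lambda')-f(\lambda)=0,
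\]
while $p_i=p_j$ by symmetry if $\lambda_i=\lambda_j$. So $p_1\geqslant\cdots\geqslant p_n$.

Consequently, whenever $\mu=v_i-\varepsilon\one$ lies in $\overline\Gamma$,
\begin{equation}\label{key}
\varepsilon\sum_{j=1}^np_j\leqslant p_i+\cdots+p_n\leqslant(n-i+1)\,p_i.
\end{equation}
Since $\Gamma$ is open and contains $v_{\kappa_\Gamma+1}$, for $i=\kappa_\Gamma+1$ this applies with some $\varepsilon>0$ depending only on $\Gamma$. Therefore
\[
p_1\geqslant\cdots\geqslant p_{\kappa_\Gamma+1}\geqslant\vartheta_\Gamma\sum_{j=1}^np_j,\qquad \vartheta_\Gamma=\frac{\varepsilon}{n-\kappa_\Gamma}.
\]
If $\Gamma$ is of type 2, then $v_n=e_n\in\overline\Gamma\setminus\partial\Gamma=\Gamma$, so $\kappa_\Gamma+1=n$.
\end{proof}

\section{The optimal constants and applications}\label{sec-sharp}

\subsection{Sharpness}

Since $\Gamma$ is an open convex cone, $\overline\Gamma+\Gamma\subseteq\Gamma$. Since $\Gamma\neq\mathbb{R}^n$, also $0\notin\Gamma$, and so $\overline\Gamma$ does not meet $-\Gamma$. For $\varepsilon>1$ the vector $v_i-\varepsilon\one$ lies in $-\Gamma_n\subseteq-\Gamma$. Hence the set in \eqref{def-theta} is a closed subset of $[0,1]$ containing $0$, and the maximum exists.

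\begin{proof}[Proof of Theorem \ref{sharp}]
Put $w=v_i-\varepsilon_i\one$. Then $w\in\partial\Gamma$, by the maximality of $\varepsilon_i$. If $\varepsilon_i>0$, then $v_i=w+\varepsilon_i\one\in\Gamma$, so $i\leqslant\kappa_\Gamma+1$. Conversely, if $i\leqslant\kappa_\Gamma+1$, then $v_i\in v_{\kappa_\Gamma+1}+\overline{\Gamma_n}\subseteq\Gamma$, so $\varepsilon_i>0$. Inequality \eqref{inf} is \eqref{key} with $\varepsilon=\varepsilon_i$.

We claim that equality holds in \eqref{inf} if there is $\mu\in\Gamma$ with
\begin{equation}\label{ray}
\limsup_{s\to0^+}f(tw+s\one)<f(\mu)\quad\mbox{for every } t>0.
\end{equation}
Given $t>0$, choose $s>0$ so that $\lambda=tw+s\one\in\Gamma$ has $f(\lambda)<f(\mu)$. Write $p=Df(\lambda)$ and $S=\sum_jp_j$. The entries of $\lambda$ are nondecreasing and $\lambda_i=\cdots=\lambda_n$, so $p_i=\cdots=p_n$. Concavity gives $p\cdot(\mu-\lambda)>0$. Using \eqref{weak}, we find
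\[
t\,(n-i+1)(p_i-\vartheta_iS)=t\,p\cdot w\leqslant p\cdot\lambda\leqslant p\cdot\mu\leqslant S\max_j\mu_j.
\]
Dividing by $tS$ and letting $t\to+\infty$ proves the claim.

If $\sup_{\partial\Gamma}f<\sup_\Gamma f$, then \eqref{ray} holds for any $\mu$ with $f(\mu)>\sup_{\partial\Gamma}f$, because $tw\in\partial\Gamma$.

For the last assertion, a supporting hyperplane of $\Gamma$ at $w$ provides a linear function $\ell$ with $\ell>0$ in $\Gamma$ and $\ell(w)=0$. Set
\[
f(\lambda)=\sum_{\pi}\log\ell(\lambda_{\pi(1)},\dots,\lambda_{\pi(n)}),
\]
the sum being over all permutations. This function is smooth, symmetric and concave in $\Gamma$. It satisfies \eqref{growth}, since $f(t\lambda)=f(\lambda)+n!\log t$. It satisfies \eqref{ray}, since at $tw+s\one$ the term with $\pi=\mathrm{id}$ tends to $-\infty$ as $s\to0^+$, while the others stay bounded above.
\end{proof}

\begin{remark}
Equality in \eqref{inf} requires some condition tying $f$ to $\partial\Gamma$. For $f=\sigma_1$ restricted to $\Gamma_n$, all the ratios equal $1/n$, although $\vartheta_i=0$ for $i\geqslant2$.
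\end{remark}

\subsection{Two consequences}

The first is stated in \cite{Yuan22} as a by-product of Theorem \ref{main}. It too can be obtained without the second invariant.

\begin{corollary}
Assume \eqref{concave} and \eqref{growth}. If $\lambda\in\Gamma$ and $\lambda_i\leqslant0$, then $f_i(\lambda)\geqslant\vartheta_\Gamma\sum_jf_j(\lambda)$.
\end{corollary}

\begin{proof}
We may assume $\lambda_1\leqslant\cdots\leqslant\lambda_n$. For large $c>0$ we have $cv_i\in\lambda+\overline{\Gamma_n}\subseteq\Gamma$. Hence $i\leqslant\kappa_\Gamma+1$, and Theorem \ref{main} applies.
\end{proof}

The second is the Lin-Trudinger inequality with its best constant. Let $\sigma_k$ be the $k$-th elementary symmetric function, and write $\sigma_{k-1}(\lambda|i)=\partial\sigma_k/\partial\lambda_i$. We use the following standard facts, see \cite{CNS3,LT}: the set $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ is a convex cone, and $\sigma_k^{1/k}$ is concave in $\Gamma_k$ and vanishes on $\partial\Gamma_k$.

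\begin{corollary}
Let $1\leqslant k\leqslant n$, and let $t_{n,k}$ be the least positive zero of
\[
P(t)=\sum_{r=0}^k\binom{k}{r}\binom{n-k+r}{r}(-t)^r.
\]
For $\Gamma=\Gamma_k$ the best constant in Theorem \ref{main} is $t_{n,k}/k$. For $\lambda\in\Gamma_k$ with $\lambda_1\leqslant\cdots\leqslant\lambda_n$,
\[
\sigma_{k-1}(\lambda|i)\geqslant\frac{n-k+1}{k}\,t_{n,k}\,\sigma_{k-1}(\lambda),\qquad 1\leqslant i\leqslant n-k+1,
\]
and the constant is optimal for $i=n-k+1$.
\end{corollary}

\begin{proof}
We have $\sigma_j(v_i)=\binom{n-i+1}{j}$, so $\kappa_{\Gamma_k}=n-k$. For $v=v_{n-k+1}$,
\[
\sigma_k(v-t\one)=\sum_{r=0}^k\binom{n-k+r}{r}\sigma_{k-r}(v)(-t)^r=P(t).
\]
The point $v-t\one$ lies in $\Gamma_k$ for $0\leqslant t<\varepsilon_{n-k+1}$, and on $\partial\Gamma_k$ for $t=\varepsilon_{n-k+1}$. Thus $\varepsilon_{n-k+1}=t_{n,k}$. Now apply Theorem \ref{sharp} to $f=\sigma_k^{1/k}$, using the ordering of the $f_i$ and the identity $\sum_j\sigma_{k-1}(\lambda|j)=(n-k+1)\sigma_{k-1}(\lambda)$.
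\end{proof}

\begin{remark}
For $k=n-1$ one has $P(t)=(1-t)^{n-2}(1-nt)$, so the best constant is $\frac{1}{n(n-1)}$. The formula in \cite[Remark 2.7]{Yuan22} gives $\frac{1}{n(n-1)^2}$ for this cone.

The existence theorems of \cite{Yuan22} involve $\vartheta_\Gamma$ through the condition $\varrho<(1-\kappa_\Gamma\vartheta_\Gamma)^{-1}$ on a parameter $\varrho$. This condition becomes weaker as $\vartheta_\Gamma$ increases, so the constant $\vartheta_{\kappa_\Gamma+1}$ given by \eqref{key} covers every $\varrho$ allowed there. The exact range of $\varrho$ for uniform ellipticity is determined in \cite{Yuan25}.
\end{remark}

\end{document}
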